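\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\zero}{\mathbf 0}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Imag}{Im}

\title[Simple spectrum at a periodic point]{Simple spectrum at a periodic point of generic smooth cocycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gourmelon proved that, over an infinite factor of a transitive subshift of finite type, the $C^r$ linear cocycles having simple Lyapunov spectrum at some periodic point form an open and dense set. We give a short proof in the same generality. The return map of one long periodic orbit is perturbed into an explicit conjugate of a triangular matrix, so that all its eigenvalues become real at once. The tools are the inverse function theorem, Gaussian elimination and Brouwer's fixed point theorem.
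\end{abstract}

\maketitle

\section{Introduction}

The simplicity criteria for Lyapunov exponents of Bonatti and Viana~\cite{BV} and of Avila and Viana~\cite{AV} start from a periodic orbit whose return map has eigenvalues of pairwise distinct moduli. The obstacle to finding such an orbit is that non-real eigenvalues survive small perturbations. Bonatti and Viana proposed to remove them by passing to longer orbits and using rotation numbers. Gourmelon~\cite{G}, who reports that Matheus noticed a difficulty in that argument, gave a complete proof. It holds in every regularity and over every infinite factor of a transitive subshift of finite type.

This note gives a shorter proof of Gourmelon's theorem. No result of \cite{BV} or \cite{G} is used.

\subsection{Gourmelon's relative rotation number}
Consider a path of cocycles, an invariant measure, and an oriented plane bundle of a dominated splitting. To these data \cite{G} attaches a rotation number, constructed with Kingman's theorem and shown to be continuous and invariant under cohomology. Its continuity with respect to the measure turns a small rotation at a periodic point into a large one along a long periodic orbit with a homoclinic excursion. This removes one pair of non-real eigenvalues, and the construction is repeated from the new orbit. Mitsutani~\cite{Mi} has adapted the method to flows.

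\subsection{Triangularizing the return map}
We keep the orbits and the two perturbations of \cite{BV,G}: a rotation at the periodic point, and a change of one matrix on the excursion. The difference lies in how they are chosen. We do not follow eigenvalues or invariant planes of the long orbit as the cocycle varies. Instead we prescribe a triangular form for the return map and solve for the perturbation:
\begin{itemize}
\item the angles of rotation are a fixed point of a map of a cube;
\item the matrix inserted on the excursion is given by a formula.
\end{itemize}

Some further ingredients have precedents. Regarding the excursion as one fixed matrix is the idea of the \emph{transitions} of Bonatti, D\'\i az and Pujals~\cite{BDP}, who obtained real simple spectrum by $C^0$-small perturbations of the matrices. Lemma~\ref{l.block} is a variant of classical roughness and reducibility results~\cite{C}, and its proof is in the spirit of Moser's proof of structural stability~\cite{Mo}. A Brouwer degree is used to adjust several angles together in the proof of a different result of Gourmelon, \cite[Theorem~2]{G}.

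\subsection{Structure of the paper}
Section~\ref{s.statement} states the theorem. Section~\ref{s.matrices} solves a problem on products of matrices, and Section~\ref{s.proof} reduces the theorem to that problem. Appendix~\ref{a.comparison} compares the argument with that of \cite{G}.

\section{Definitions and statement of the result}\label{s.statement}

\subsection{Smooth bundles and their cocycles}
Let $X$ be a compact subset of a manifold $M$ and let $T\colon X\to X$ be continuous. A \emph{smooth bundle} $V$ over $X$ is the restriction of a smooth real vector bundle $\widetilde V$, of rank $d$, defined on a neighborhood of $X$. A \emph{linear cocycle} over $T$ is a continuous map $\cA\colon V\to V$ that sends each fiber $V_z$ onto $V_{Tz}$ by a linear isomorphism.

As in \cite{G}, we write $LC^r_{V,T}$ for the space of such cocycles of class $C^r$, with the $C^r$ topology. The conventions used to define it do not matter, since we need only two of its properties:
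\begin{itemize}
\item its topology is at least as fine as that of uniform convergence;
\item if $\cA\in LC^r_{V,T}$ and $\Gamma$ is a smooth automorphism of $\widetilde V$ covering the identity, then $\cA\circ\Gamma\in LC^r_{V,T}$, and $\cA\circ\Gamma\to\cA$ when $\Gamma\to\Id$ in the $C^\infty$ topology.
\end{itemize}

\subsection{Generic cocycles over factors of subshifts}
A transitive subshift of finite type (SFT) is the shift $\sigma$ on the space $\Omega$ of bi-infinite paths in a strongly connected finite directed graph. The map $T$ is a \emph{factor} of it if $\pi\circ\sigma=T\circ\pi$ for some continuous surjection $\pi\colon\Omega\to X$. Such a map need not be invertible.

A linear map has \emph{simple spectrum} if its eigenvalues, listed with multiplicity, have pairwise distinct moduli. A cocycle has \emph{simple Lyapunov spectrum} at a periodic point if its first return map there has simple spectrum.

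\begin{theorem}[{Gourmelon \cite[Theorem 1]{G}}]\label{t.main}
Suppose that $X$ is infinite and that $T$ is a factor of a transitive SFT. For every smooth bundle $V$ over $X$ and every $r\geq0$, the cocycles having simple Lyapunov spectrum at some periodic point form an open and dense subset of $LC^r_{V,T}$.
\end{theorem}

\subsection{Idea of the proof}
Take an orbit that makes one excursion and then stays for a long time near a periodic point. In suitable coordinates its return map is $\Delta H$. Here $H$ comes from the excursion and can be perturbed freely, while $\Delta$ is block diagonal, with blocks of dimension $1$ or $2$, each exponentially larger in norm than the next.

Write $H=LU$ by block Gaussian elimination. The matrix $L'=\Delta L\Delta^{-1}$ is very close to the identity, and
\[
\Delta\,(HL'^{-1})=L'\,(\Delta U)\,L'^{-1}.
\]
So a tiny change of $H$ makes the return map conjugate to the block triangular matrix $\Delta U$. Small rotations at the periodic point, accumulated over the long stay, give each diagonal block of $\Delta U$ a real eigenvector.

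\section{Matrix cocycles over the shift on two symbols}\label{s.matrices}

Let $\sigma$ be the shift on $\Sigma=\{0,1\}^{\ZZ}$ and let $\zero$ be the zero sequence. Let $\xi_n$ be the sequence with a $1$ exactly at the multiples of $n$. It tends to the sequence $\xi_\infty$ whose only $1$ is at position $0$. The sets
\[
W_K=\{\omega\in\Sigma:\ \omega_k=0\text{ for }|k|\leq K\}
\]
form a basis of open and closed neighborhoods of $\zero$, and $\sigma^k\xi_n\in W_K$ for $K<k<n-K$.

Fix an orthogonal decomposition $\RR^d=E_1\oplus\dots\oplus E_m$, where each $E_j$ is a copy of $\RR$ or of $\CC$. Blocks of matrices always refer to this decomposition. Fix numbers $\lambda_j\in E_j$ with
\[
|\lambda_1|>\dots>|\lambda_m|>0 .
\]
Put $J=\{j:E_j=\CC\}$ and $Q=[-1,1]^J$. For $t\in Q$, set $t_j=0$ when $j\notin J$, and let $D_t$ be the matrix that multiplies each $E_j$ by $\lambda_j(t)=\lambda_je^{it_j}$.

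Let $(t,\omega)\mapsto A_t(\omega)$ be a continuous map from $Q\times\Sigma$ to $\GL(d,\RR)$ such that
\begin{equation}\label{e.hyp}
A_t(\zero)=D_t\qquad\text{for all }t\in Q.
\end{equation}
We write $A_t^k(\omega)=A_t(\sigma^{k-1}\omega)\cdots A_t(\omega)$.

\begin{proposition}\label{p.matrices}
There are parameters $t(n)\to0$ and matrices $g_n\to I$ such that $A^n_{t(n)}(\xi_n)\,g_n$ has simple spectrum for all large $n$.
\end{proposition}

\subsection{Block diagonal form near the fixed point}

\begin{lemma}\label{l.block}
There are an integer $K$ and a continuous map $C\colon Q\times\Sigma\to\GL(d,\RR)$, with $C_t(\zero)=I$, such that
\[
B_t(\omega):=C_t(\sigma\omega)^{-1}A_t(\omega)\,C_t(\omega)
\]
is block diagonal for all $(t,\omega)\in Q\times W_K$.
\end{lemma}

\begin{proof}
Let $\cE$ be the Banach space of continuous maps from $Q\times\Sigma$ to $d\times d$ matrices that vanish on $Q\times\{\zero\}$, with the supremum norm. For $Z\in\cE$ write $Z=Z'+Z''$, where $Z'$ is the block diagonal part. With $\sigma$ acting on the variable $\omega$, the formula
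\[
\Psi(Z)=(I+Z''\circ\sigma)(D+Z')(I+Z'')^{-1}-D
\]
defines a smooth map from a neighborhood of $0$ in $\cE$ to $\cE$. It fixes $0$, and its derivative there is
\[
Z\longmapsto Z'+(Z''\circ\sigma)D-DZ''.
\]
This operator acts on each block separately. It is the identity on the diagonal blocks. On the block $(j,l)$ with $j\neq l$ it has the form $|\lambda_l|S-|\lambda_j|S'$, where $S$ and $S'$ are invertible isometries. As $|\lambda_l|\neq|\lambda_j|$, it is invertible by a Neumann series.

By the inverse function theorem, every small element of $\cE$ is $\Psi(Z)$ for some small $Z$. By \eqref{e.hyp}, the element of $\cE$ equal to $A-D$ on $Q\times W_K$ and to $0$ elsewhere is small when $K$ is large. Take the corresponding $Z$ and put $C=I+Z''$. Then $B=D+Z'$ on $Q\times W_K$.
\end{proof}

Since $B_t(\zero)=D_t$, the continuous function
\[
\delta(\omega)=|\lambda_m|^{-1}\max_{t\in Q}\|B_t(\omega)-D_t\|
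\]
vanishes at $\zero$. Increasing $K$, we may assume that $\delta\leq1/2$ on $W_K$. From now on $K$ is fixed. For large $n$ put $N=n-2K-1$. Cutting the orbit of $\xi_n$ into three pieces gives
\begin{equation}\label{e.cut}
A^n_t(\xi_n)=F_n(t)\,\Delta_n(t)\,G_n(t),
\end{equation}
where
\begin{align*}
G_n(t)&=C_t(\sigma^{K+1}\xi_n)^{-1}A_t^{K+1}(\xi_n),\\
\Delta_n(t)&=B_t(\sigma^{n-K-1}\xi_n)\cdots B_t(\sigma^{K+1}\xi_n),\\
F_n(t)&=A_t^K(\sigma^{-K}\xi_n)\,C_t(\sigma^{-K}\xi_n).
\end{align*}
As $(n,t)\to(\infty,0)$, the matrices $F_n(t)$ and $G_n(t)$ converge to invertible matrices $F$ and $G$, because $\xi_n\to\xi_\infty$. The matrix $\Delta_n(t)$ is a product of $N$ block diagonal matrices.

\begin{lemma}\label{l.log}
For each $j$ and each nonzero $v\in E_j$ we have
\[
\Delta_n(t)\,v=\lambda_j(t)^N\,e^{\psi_n(t,v)}\,v,
\]
where $\psi_n(t,v)\in\CC$ is continuous in $t$ and $\sup_{t,v}|\psi_n(t,v)|=o(n)$.
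\end{lemma}

\begin{proof}
For $\omega\in W_K$ and nonzero $u\in E_j$, write $B_t(\omega)u=\lambda_j(t)(1+z)u$. The number $z$ is continuous in $(t,u)$, and $|z|\leq\delta(\omega)\leq1/2$. Let $\psi_n(t,v)$ be the sum of the principal logarithms of the $N$ factors $1+z$ that appear when the factors of $\Delta_n(t)$ are applied successively to $v$. Then
\[
|\psi_n(t,v)|\leq2\sum_{K<k<n-K}\delta(\sigma^k\xi_n).
\]
For any $K'$, all but at most $2K'+1$ of the points $\sigma^k\xi_n$ lie in $W_{K'}$. Since $\max_{W_{K'}}\delta\to0$ as $K'\to\infty$, the sum is $o(n)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.matrices}}
An invertible matrix with real eigenvalues is triangular in some real basis, and a small change of its diagonal gives it simple spectrum. By a diagonal argument, it therefore suffices to prove the following for each $\epsilon\in(0,1)$: for all large $n$ there are $t(n)$ and $g_n$, within $\epsilon$ of $0$ and $I$, such that $A^n_{t(n)}(\xi_n)g_n$ has real eigenvalues.

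Choose $g$ with $\|g-I\|<\epsilon$ such that the leading principal minors of $GgF$ are nonzero. Gaussian elimination gives
\[
GgF=LU,
\]
where $L$ is block lower triangular with identity diagonal blocks, and $U$ is block upper triangular and invertible.

\medskip\noindent\emph{Choice of the angles.}
For $j\in J$, let $u_j\neq0$ be the image of the vector $1\in\CC=E_j$ under the $j$-th diagonal block of $U$. Let $c_{n,j}\in[0,2\pi)$ be the argument of $\lambda_j^Nu_j$. By Lemma~\ref{l.log}, the continuous map
\[
t\longmapsto\Bigl(-\frac{c_{n,j}+\Imag\psi_n(t,u_j)}{N}\Bigr)_{j\in J}
\]
tends to $0$ uniformly on $Q$. For large $n$ it maps $Q$ into itself, so Brouwer's theorem gives a fixed point $t(n)$, and $t(n)\to0$. We now evaluate $F_n$, $\Delta_n$ and $G_n$ at $t=t(n)$.

For $j\in J$, the $j$-th diagonal block of $\Delta_nU$ sends the vector $1$ to
\[
\lambda_j^Nu_j\,e^{iNt_j+\psi_n(t,u_j)},
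\]
which is real by the fixed point equation. This real $2\times2$ block has thus one real eigenvalue, hence two. The other diagonal blocks are $1\times1$. So the block triangular matrix $\Delta_nU$ has real eigenvalues.

\medskip\noindent\emph{Choice of the matrix.}
Put $L_n=\Delta_nL\Delta_n^{-1}$. It is block lower triangular with identity diagonal blocks. By Lemma~\ref{l.log}, its block $(j,l)$ with $j>l$ has norm at most $\|L\|\,|\lambda_j/\lambda_l|^Ne^{o(n)}$. Hence $L_n\to I$, and
\[
g_n:=G_n^{-1}\,LU\,L_n^{-1}F_n^{-1}\longrightarrow G^{-1}LUF^{-1}=g.
\]
In particular $\|g_n-I\|<\epsilon$ for large $n$. By \eqref{e.cut} and the identity $\Delta_nL=L_n\Delta_n$,
\[
A^n_{t(n)}(\xi_n)\,g_n=(F_nL_n)\,(\Delta_nU)\,(F_nL_n)^{-1}.
\]
This matrix has real eigenvalues, as required.\qed

\section{Proof of the main result}\label{s.proof}

\subsection{The periodic orbits}

\begin{lemma}\label{l.orbits}
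Under the hypotheses of Theorem~\ref{t.main}, there are an integer $q\geq1$ and a continuous map $h\colon\Sigma\to X$ with $h\circ\sigma=T^q\circ h$ and the following property. Put $y_n=h(\xi_n)$ and $y=h(\xi_\infty)$. Then $y$ has a neighborhood $\cU$ in $M$ such that, for all large $n$,
\[
T^ky_n\notin\cU\qquad\text{for }0<k<qn.
\]
\end{lemma}

\begin{proof}
Let $\pi\colon\Omega\to X$ be the factor map and let $a$ be a loop in the graph of $\Omega$. The orbit of $\cdots aaa\cdots$ projects to a periodic orbit $O$ of $T$. Since $X$ is infinite, the open set $\pi^{-1}(X\setminus O)$ is nonempty, so it contains a cylinder defined by some word $w$. Choose a loop $b$ that contains $w$ and has the same base vertex as $a$. After replacing $a$ and $b$ by powers, they have the same length $q$.

Substituting $a$ for $0$ and $b$ for $1$ defines a continuous map $\iota\colon\Sigma\to\Omega$ with $\iota\circ\sigma=\sigma^q\circ\iota$. Composing $\iota$ with a power of the shift, we may assume that $\iota(\xi_\infty)$ lies in the cylinder. Put $h=\pi\circ\iota$. Then $h(\zero)\in O$ and $y\notin O$. The point $y$ is not periodic, because $T^{qk}y\to h(\zero)$ as $k\to+\infty$.

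The points $T^ky_n$ with $0<k<qn$ can be written $T^sh(\sigma^l\xi_n)$ with $0\leq s<q$, $|l|\leq n/2$ and $(s,l)\neq(0,0)$. If no neighborhood $\cU$ works, such points converge to $y$ along a sequence $n\to\infty$. We may assume that $s$ is constant, and that either $|l|\to\infty$ or $l$ is constant. In the first case $\sigma^l\xi_n\to\zero$, so $y\in O$. In the second case $y=T^sh(\sigma^l\xi_\infty)$, which gives $T^{|ql+s|}y=y$ with $ql+s\neq0$. Both conclusions are false.
\end{proof}

\subsection{Proof of Theorem~\ref{t.main}}
Openness follows from the continuity of eigenvalues. To prove density, fix $\cA\in LC^r_{V,T}$ and take $h$, $q$ and $\cU$ from Lemma~\ref{l.orbits}. The point $x=h(\zero)$ is periodic, and its least period $p$ divides $q$.

For $z\in\{x,y\}$, fix a smooth trivialization of $\widetilde V$ near $z$ and a smooth function $\varphi_z$, compactly supported in its domain and equal to $1$ near $z$. We take the support of $\varphi_x$ disjoint from $\Orb(x)\setminus\{x\}$, and that of $\varphi_y$ inside $\cU$. For a matrix $Y$, let $\Gamma^z_Y$ be the automorphism $\exp(\varphi_zY)$ of $\widetilde V$, extended by the identity. It tends to $\Id$ in the $C^\infty$ topology as $Y\to0$.

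\medskip\noindent\emph{Perturbation at $x$.}
Let $P$ be the first return map of $\cA$ at $x$. That of $\cA\circ\Gamma^x_Y$ is $Pe^Y$, which covers a neighborhood of $P$ as $Y$ ranges near $0$. We may thus perturb $P$ so that its eigenvalues are distinct, and then rescale the blocks of its real normal form. So we may assume that $V_x$ is identified with $E_1\oplus\dots\oplus E_m$, where each $E_j$ is $\RR$ or $\CC$, and that $P$ multiplies $E_j$ by a number $\mu_j\in E_j$, with $|\mu_1|>\dots>|\mu_m|>0$.

We use the notation of Section~\ref{s.matrices} with $\lambda_j=\mu_j^{q/p}$. For $t\in Q$, let $Y(t)$ be the matrix of the endomorphism of $V_x$ that multiplies $E_j$ by $it_jp/q$, and put $\cA_t=\cA\circ\Gamma^x_{Y(t)}$. Then $\cA_t^q$ acts on $V_x$ as $D_t$.

The bundle $h^*V$ is trivial, since every open cover of $\Sigma$ is refined by a finite partition into cylinders. Choose a continuous trivialization that agrees over $\zero$ with our identification of $V_x$. Let $A_t(\omega)$ be the matrix of
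\[
\cA_t^q\colon V_{h(\omega)}\to V_{h(\sigma\omega)} .
\]
It is continuous in $(t,\omega)$ and satisfies \eqref{e.hyp}. Let $t(n)\to0$ and $g_n\to I$ be given by Proposition~\ref{p.matrices}.

\medskip\noindent\emph{Perturbation at $y$.}
Regard $g_n$ as an automorphism of $V_{y_n}$. The change of basis from the trivialization of $h^*V$ at $\xi_n$ to the smooth trivialization at $y_n$ converges, because $\xi_n\to\xi_\infty$. So in the smooth trivialization $g_n$ reads $e^{Y_n}$ with $Y_n\to0$. The cocycles
\[
\cA_{t(n)}\circ\Gamma^y_{Y_n}=\cA\circ\Gamma^x_{Y(t(n))}\circ\Gamma^y_{Y_n}
\]
converge to $\cA$ in $LC^r_{V,T}$.

For large $n$ we have $\varphi_y(y_n)=1$. By Lemma~\ref{l.orbits}, the point $y_n$ then has least period $qn$, and the rest of its orbit avoids the support of $\varphi_y$. The first return map of $\cA_{t(n)}\circ\Gamma^y_{Y_n}$ at $y_n$ is therefore $A^n_{t(n)}(\xi_n)\,g_n$, which has simple spectrum.\qed

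\begin{remark}
The total perturbation has the form $\cA\circ\Gamma$, where $\Gamma$ is $C^\infty$-close to $\Id$ and has positive determinant. Replacing $\Gamma$ by $(\det\Gamma)^{-1/d}\,\Gamma$ multiplies each return map by a scalar. Hence the theorem also holds within $\SL(d,\RR)$-cocycles.
\end{remark}

\appendix
\section{Comparison with Gourmelon's proof}\label{a.comparison}

The proof in \cite{G} rests on the theory of Sections~3 and~4 of that paper and is carried out in its Section~5.1. Its components correspond to ours as follows.
\begin{itemize}
\item The relative rotation number, with its existence, continuity and cohomology invariance, is replaced by the finite sum of logarithms in Lemma~\ref{l.log}.
\item The extension of a dominated splitting to a homoclinic orbit, and then to nearby orbits and cocycles, is replaced by Lemma~\ref{l.block}, which is local at one fixed point, and by the formula for $g_n$.
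\item The discussion of orientations disappears, since the sign of the determinant of a block of $U$ plays no role.
\item The induction on the number of non-real pairs disappears, since one fixed point gives all the angles.
\end{itemize}
The rotation number of \cite{G} also yields the results of that paper on elliptic periodic points and on structural stability. We do not address those here.

\begin{thebibliography}{BDP}

\bibitem[AV]{AV}
A.~Avila and M.~Viana, \emph{Simplicity of Lyapunov spectra: a sufficient criterion}, Port. Math. \textbf{64} (2007), 311--376.

\bibitem[BDP]{BDP}
C.~Bonatti, L.~J.~D\'\i az and E.~R.~Pujals, \emph{A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources}, Ann. of Math. (2) \textbf{158} (2003), 355--418.

\bibitem[BV]{BV}
C.~Bonatti and M.~Viana, \emph{Lyapunov exponents with multiplicity $1$ for deterministic products of matrices}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1295--1330.

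\bibitem[C]{C}
W.~A.~Coppel, \emph{Dichotomies in stability theory}, Lecture Notes in Mathematics \textbf{629}, Springer, 1978.

\bibitem[G]{G}
N.~Gourmelon, \emph{Rotation numbers of perturbations of smooth dynamics}, arXiv:2002.06783 (2020).

\bibitem[Mi]{Mi}
D.~Mitsutani, \emph{Simplicity of the Lyapunov spectrum for classes of Anosov flows}, arXiv:2102.08448 (2021).

\bibitem[Mo]{Mo}
J.~Moser, \emph{On a theorem of Anosov}, J. Differential Equations \textbf{5} (1969), 411--440.

\end{thebibliography}

\end{document}
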